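% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\define\k{\kappa}
\define\a{\alpha}
\redefine\l{\lambda}
\define\tr{\vartriangleleft}

\topmatter
\title A short proof that well-founded posets embed into the Mitchell ordering \endtitle
\subjclass 03E35, 03E55 \endsubjclass
\keywords Mitchell ordering, normal measures, universal posets \endkeywords
\abstract We give a short proof of Witzany's theorem on embedding well-founded posets into the Mitchell ordering. An elementary representation of posets by sets reduces both halves of the theorem to one argument, and removes the assumption that the poset is $\k^+$-like. We also show that $o(\k)$ in the theorem must refer to increasing sequences of measures, as it does in the original proof, and not to the rank of the ordering.
\endabstract
\endtopmatter

\document

For normal measures on $\k$, write $U\tr W$ if $U\in Ult(V,W)$. A poset $P$ {\it embeds} into this ordering if there are distinct normal measures $W_p$ ($p\in P$) with $W_p\tr W_q$ exactly when $p<_Pq$. The ordering can be linear [Mi74] or a prewellordering [Ba85], and Cummings [Cu93] obtained further patterns by forcing. Witzany [Wi93] found an extension that embeds every well-founded $\k^+$-like poset of height $o(P)<o(\k)$. If $\k$ is $\Cal P_2\k$-strong, it embeds every well-founded poset of size at most $\k^+$. Ben-Neria [BN15, BN16] later realized posets of size at most $\k$ as the entire ordering, by much longer arguments over core models. Kaplan's simple method for controlling the number of measures [Ka25] preserves the Mitchell ordering [AKP26], so it does not yield Witzany's theorem.

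We keep Witzany's idea of giving each point the Cohen sets of its predecessors. The simplification is that the poset never has to be put into an ultrapower, and that all we need to know about a lifted measure is one inclusion.

The proof in [Wi93] uses $o(P)<o(\k)$ to fix a $\tr$-increasing sequence of length $o(P)$. Accordingly, $o(\k)$ denotes here the supremum of the lengths of such sequences in $V$. This is the rank of $\tr$ when $\tr$ is linear. With the rank in its place, the statement in [Wi93] can fail (Remark 2).

\proclaim{Theorem}
Let GCH hold and let $\k$ be measurable. There is a generic extension preserving cardinals, cofinalities and GCH in which every well-founded poset $P$ with $|P|\le\k^+$ satisfies the following.
\roster
\item"(a)" If $V$ has a $\tr$-increasing sequence of length $o(P)$, in particular if $o(P)<o(\k)$, then $P$ embeds into $\tr$.
\item"(b)" If $\k$ is $\Cal P_2\k$-strong in $V$, then $P$ embeds into $\tr$.
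\endroster
\endproclaim

\demo{Proof}
For a normal measure $W$ let $N(W)=j_W(V_\k)$, the transitive collapse of ${}^\k V_\k/W$. It is a model of ZFC including $H(\k^+)$, and $U\tr W$ iff $U\in N(W)$. Since ${}^\k V_\k\subseteq H(\k^+)$, we have:
\roster
\item"$(*)$" Any transitive model of ZFC that includes $H(\k^+)$ and contains $W$ computes $N(W)$ correctly, and so includes it.
\endroster

Let $\Bbb P_{\k+1}$ be the Easton support iteration adding a Cohen subset of $\l^+$ at each inaccessible $\l\le\k$, and let $G*g$ be generic, with $g$ the last step. For regular $\mu$, the stages below $\mu$ have size at most $\mu$ and the others add no $\mu$-sequences. So, as usual, cofinalities and GCH are preserved. Our model is $V[G][g]$.

Every subset of $\k$ in this model has a $\Bbb P_\k$-name in $H(\k^+)^V$. Hence if $M\subseteq V$ is a transitive model of ZFC including $H(\k^+)^V$, then $M[G]$ includes the $H(\k^+)$ of $V[G][g]$.

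The first lemma is the standard lifting argument of Kunen--Paris and Silver (cf\. [Cu10]).

\proclaim{Lemma 1}
(GCH) Let $U$ be a normal measure on $\k$, let $M=N(U)$, and let $G*h$ be $\Bbb P_{\k+1}$-generic over $V$. Then $V[G][h]$ has a normal measure $W$ on $\k$ with $M[G][h]\subseteq N(W)$.
\endproclaim

\demo{Proof}
Let $j:V\to\bar M$ be the ultrapower by $U$, and factor $j(\Bbb P_\k)=\Bbb P_{\k+1}*\Bbb R$. As $|\Bbb P_\k|=\k$ and $h$ adds no $\k$-sequences, $\bar M[G][h]$ is closed under $\k$-sequences in $V[G][h]$. So $\Bbb R$ is ${\le}\k$-closed in $V[G][h]$. It has at most $|j(\k^+)|=\k^+$ dense subsets in $\bar M[G][h]$. Meeting them one at a time gives a generic $F\in V[G][h]$. Conditions in $\Bbb P_\k$ have bounded support, so $j$ extends to $j:V[G]\to\bar M[G*h*F]$.

Since $h$ adds no $\k$-sequences, $W=\{X\subseteq\k:\k\in j(X)\}$ is a normal measure in $V[G][h]$. Each element of $\bar M[G*h*F]$ is the value of a name in $\bar M$, so it has the form $j(f)(\k)$ with $f\in V[G]$. Therefore $N(W)$ consists of all sets of rank below $j(\k)$ in $\bar M[G*h*F]$.
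\qed
\enddemo

The second lemma adapts the on-line embeddings of countable posets, which go back to Hedrl\'\i n (see [HN10, FHL14]). Put $I=[\k^+]^{\le\k}$.

\proclaim{Lemma 2}
Let $M\supseteq H(\k^+)$ be a transitive model of ZFC, and let $P$ be any poset of size at most $\k^+$, not necessarily in $M$. There are nonempty sets $A_p\subseteq I$ ($p\in P$), each in $M$, such that $A_p\subseteq A_q$ iff $p\le_Pq$.
\endproclaim

\demo{Proof}
Take the points of $P$ to be ordinals below $\k^+$, with $\le$ their usual order. Put
$$u_r=\{s\le r: r\le_Ps\},\qquad A_q=\{x\in I: u_r\subseteq x\text{ for some }r\le_Pq\}.$$
Clearly $u_p\in A_p$, and $p\le_Pq$ implies $A_p\subseteq A_q$. Conversely, if $u_p\in A_q$, then $r\in u_r\subseteq u_p$ for some $r\le_Pq$, and so $p\le_Pr\le_Pq$.

If $r\le_Pq$ and $r>q$, then $u_q\subseteq u_r$. So only the witnesses $r\le q$ matter, and $A_q$ is defined in $M$ from the set $\{u_r:r\le q,\ r\le_Pq\}\in H(\k^+)$.
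\qed
\enddemo

We prove (a). Let $P\in V[G][g]$ have height $\theta>0$, and let $\langle U_\a:\a<\theta\rangle$ be $\tr$-increasing in $V$. Put $M_\a=N(U_\a)$, computed in $V$, and $M_\theta=V$. These are models of ZFC and GCH, and by $(*)$ they increase with $\a$.

Apply Lemma 2 in $V[G][g]$ to $M_0[G]$. For $A\subseteq I$ in $V[G]$, let $\Bbb Q(A)$ be the poset of partial functions $A\times\k^+\to2$ of size at most $\k$. In $M_0[G]$ we have $|I|=\k^+$, so $\Bbb Q(I)$ and each $\Bbb Q(A_p)$ are isomorphic there to the last step of the iteration. Regard $g$ as $\Bbb Q(I)$-generic, and let $h_p$ be the image of $g\restriction A_p$ under such an isomorphism. Then $G*h_p$ is $\Bbb P_{\k+1}$-generic over $V$, and
$$h_p\in M_0[G][h_q]\ \text{ if }p\le_Pq,\qquad h_p\notin V[G][h_q]\ \text{ if }p\nleq_Pq.\tag1$$
Indeed, in the first case $g\restriction A_p$ is a restriction of $g\restriction A_q$. In the second, the column of $g$ at any $x\in A_p\setminus A_q$ is Cohen generic over $V[G][g\restriction A_q]$.

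For $p$ of rank $\a$ in $P$, apply Lemma 1 to $U_\a$ and $h_p$, with $M_{\a+1}$ as the ground model. This gives $W_p$ with
$$W_p\in M_{\a+1}[G][h_p],\qquad M_\a[G][h_p]\subseteq N(W_p).\tag2$$
Since $M_{\a+1}[G]$ includes the $H(\k^+)$ of $V[G][g]$, the set $W_p$ is a normal measure in $V[G][g]$, and (2) holds there by $(*)$.

If $p<_Pq$, with ranks $\a<\beta$, then (1) and (2) give
$$W_p\in M_{\a+1}[G][h_p]\subseteq M_\beta[G][h_q]\subseteq N(W_q),$$
so $W_p\tr W_q$.

If $p\nleq_Pq$, then $V[G][h_q]$ omits $h_p\in N(W_p)$, so by $(*)$ it omits $W_p$. But it contains $W_q$ and hence includes $N(W_q)$. So neither $W_p=W_q$ nor $W_p\tr W_q$. As $\tr$ is irreflexive, (a) follows.

For (b), note that $o(P)<\k^{++}$. So it suffices to recall why $V$ has a $\tr$-increasing sequence of length $\k^{++}$. The argument is Solovay's. Let $j:V\to M$ have critical point $\k$, with $V_{\k+2}\subseteq M$. Let $U$ be the derived normal measure and $k:Ult(V,U)\to M$ the factor map, which fixes all ordinals $\le\k^+$. Suppose that some subset of $\k^+$ belongs to no $N(W)$. Then this is true in $M$ by $(*)$, and hence in $Ult(V,U)$, say with witness $X$. So $k(X)=X$ is a witness in $M$. This is absurd, since $U\in M$ and $X\in N(U)$.

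By GCH, any $\k^+$ measures are coded by one subset of $\k^+$. They therefore have a common $\tr$-upper bound, and the sequence is built by recursion.
\qed Theorem
\enddemo

\subhead Remark 1 \endsubhead
The iteration below $\k$, the use of subproducts of a Cohen generic, and the choice of the tail generic in the next ultrapower all come from [Wi93]. Cohen subsets of $\k^+$ are also forced in Remark 4 of that paper, for ground model posets.

Witzany represents $q$ by $\{p:p\le_Pq\}$, and this set has to lie in the ultrapowers. That is why he needs $\k^+$-likeness in one half of his theorem and a Laver function in the other. Lemma 2 removes both. It applies even when $P$ depends on $g$, so there is no need to construct a filter generic over all the ultrapowers at once (his Claim 3). Finally, $(*)$ and (2) replace his analysis of $\tr$ between lifted measures (his Lemma 2 and Fact 6) and the transfer of tail generics between ultrapowers.

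\subhead Remark 2 \endsubhead
This remark concerns only the meaning of $o(\k)$ and is not used above. Ben-Neria [BN15] showed that $\tr$ can have infinite rank and no infinite increasing sequence. We show that forcing cannot always supply such a sequence. So if $o(\k)$ is read as the rank, the statement in [Wi93] can fail already for $P=\omega$.

\proclaim{Proposition}
If a cardinal of Mitchell rank $\omega+1$ is consistent, then so is the following. GCH holds, $\tr$ has rank greater than $\omega$ at $\k$, and no set-generic extension preserving cofinalities and GCH has an infinite $\tr$-increasing sequence at $\k$.
\endproclaim

The proof combines coding by clubs, in the spirit of [FM09], with the folklore fact that two Cohen sets can jointly code any given set.

\demo{Proof}
Start with the core model $K$ for sequences of measures, where the normal measures on $\k$ are $U_0\tr U_1\tr\cdots\tr U_\omega$ and no other cardinal has order above $\omega$. Put $M_n=N(U_n)$. Orders $o(\l)$ are computed in $K$. We use two standard facts.
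\roster
\item"(K1)" For inaccessible $\l$, Jensen's construction gives in $K$ a $\diamondsuit$-sequence on $E_\l=\{\delta<\l^+:\operatorname{cf}\delta=\l\}$, uniformly definable over $K|\l^+$ (by condensation [Ze02]; cf\. [BN15, \S2.1]).
\item"(K2)" If $W$ is a normal measure on $\k$ in a set-generic extension of $K$, then $j_W\restriction K$ is a normal iteration of $K$ [Sc06]. In particular $W\cap K=U_n$ for some $n\le\omega$, and the iterate agrees with $M_n$ below the first measurable of $M_n$ above $\k$.
\endroster

Fix $R^\k\subseteq\k^+$ in $M_\omega$ coding a well-ordering of type $\sup_{n<\omega}j_{U_n}(\k)$. Let $\l\mapsto R^\l\subseteq\l^+$ represent it modulo $U_\omega$. For $m<\omega$ put $R^\l_m=\{\omega\cdot\xi+m:\xi\in R^\l\}$.

We define an Easton support iteration over the inaccessibles $\l\le\k$. The forcing below $\l$ has size at most $\l$. So, reading the sequence in (K1) as a sequence of names, we uniformly obtain a $\diamondsuit$-sequence $\langle D^\l_\delta:\delta\in E_\l\rangle$ in $K[G_\l]$. We take it to guess $\omega$-sequences of subsets of $\l^+$. For $h\subseteq\l^+$, let $\Bbb C_m(h)$ consist of the closed bounded $c\subseteq\l^+$ such that $D^\l_\delta(m)=h\cap\delta$ for all $\delta\in c\cap E_\l$, ordered by end-extension.

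Stage $\l$ first adds a Cohen set $h_\l\subseteq\l^+$. If $o(\l)<\omega$, it then generically chooses a {\it label} $m$ with $o(\l)\le m<\omega$, and forces with $\Bbb C_m(h_\l)$. Otherwise it forces with the full product $\prod_{m<\omega}\Bbb C_m(h_\l\triangle R^\l_m)$.

This stage has size $\l^+$ and is ${<}\l$-closed. The Cohen forcing is ${\le}\l$-closed and so preserves the $\diamondsuit$-sequence. Hence all the required guesses are right at stationarily many $\delta\in E_\l$. Given $\l$ dense open sets for the club forcing, meet them inside a ${<}\l$-closed elementary submodel of size $\l$ whose intersection with $\l^+$ is such a $\delta$, and put $\delta$ on top. Thus stage $\l$ adds no $\l$-sequences. As before, the iteration preserves cofinalities and GCH. Let $V=K[G][h_\k][\langle c_m:m<\omega\rangle]$ be the extension, and put $h^m=h_\k\triangle R^\k_m$.

For $n\le m<\omega$, the triple $(h^m,m,c_m)$ is generic over $K[G]$ for stage $\k$ of the iteration's image under $j_{U_n}$, and it adds no $\k$-sequences. The proof of Lemma 1, carried out over $M_{n+1}$, gives a normal measure $W_{m,n}$ with
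$$W_{m,n}\in M_{n+1}[G][h^m][c_m],\qquad M_n[G][h^m][c_m]\subseteq N(W_{m,n}).$$
Hence $W_{m,0}\tr\cdots\tr W_{m,m}$. Lifting $U_\omega$ with the whole generic at stage $\k$ gives a measure above all of these. So $\tr$ has rank greater than $\omega$ in $V$.

Now work in a set-generic extension of $V$ preserving cofinalities and GCH. Let $W$ be a normal measure on $\k$, with $W\cap K=U_n$. The cardinals are those of $K$, so elementarity and (K2) give
$$(\k^{++})^{N(W)}=(\k^{++})^{M_n}.\tag3$$
Suppose $n<\omega$. Then $W$ concentrates on a single label $m\ge n$. By uniformity, $\l\mapsto D^\l$ represents $D^\k$. So $N(W)$ contains a set $h\subseteq\k^+$ and a club $c\subseteq\k^+$ with $D^\k_\delta(m)=h\cap\delta$ for all $\delta\in c\cap E_\k$. Since $c\cap c_m\cap E_\k$ is unbounded, $h=h^m$. Thus $h^m\in N(W)$.

If $W\tr W'$, then $N(W)$ has size $\k^+$ in $N(W')$. So by (3), the indices $n$ strictly increase along any $\tr$-increasing $\omega$-sequence. They are therefore finite, and the labels are unbounded. Such a sequence would thus contain $W\tr W'$ with labels $m\ne m'$. Then $N(W')$ contains $h^m\triangle h^{m'}=R^\k_m\cup R^\k_{m'}$, and hence $R^\k$. But by (3), $R^\k$ codes an ordinal above $(\k^{++})^{N(W')}$, a contradiction.
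\qed
\enddemo

\Refs
\widestnumber\key{AKP26}

\ref\key AKP26 \by A. W. Apter, E. Kaplan and A. Poveda \paper The number of measures on very large measurable cardinals \paperinfo arXiv:2603.11710 \endref

\ref\key Ba85 \by S. Baldwin \paper The $\tr$-ordering on normal ultrafilters \jour J. Symbolic Logic \vol 50 \yr 1985 \endref

\ref\key BN15 \by O. Ben-Neria \paper The structure of the Mitchell order -- II \jour Ann. Pure Appl. Logic \vol 166 \yr 2015 \pages 1407--1432 \endref

\ref\key BN16 \by O. Ben-Neria \paper The structure of the Mitchell order -- I \jour Israel J. Math. \vol 214 \yr 2016 \pages 945--982 \endref

\ref\key Cu93 \by J. Cummings \paper Possible behaviours for the Mitchell ordering \jour Ann. Pure Appl. Logic \vol 65 \yr 1993 \endref

\ref\key Cu10 \by J. Cummings \paper Iterated forcing and elementary embeddings \inbook Handbook of Set Theory \publ Springer \yr 2010 \endref

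\ref\key FHL14 \by J. Fiala, J. Hubi\v cka and Y. Long \paper Universality of intervals of line graph order \paperinfo arXiv:1402.3736 \endref

\ref\key FM09 \by S.-D. Friedman and M. Magidor \paper The number of normal measures \jour J. Symbolic Logic \vol 74 \yr 2009 \endref

\ref\key HN10 \by J. Hubi\v cka and J. Ne\v set\v ril \paper Some examples of universal and generic partial orders \paperinfo arXiv:1002.1633 \endref

\ref\key Ka25 \by E. Kaplan \paper The number of normal measures, revisited \paperinfo arXiv:2507.20466 \endref

\ref\key Mi74 \by W. J. Mitchell \paper Sets constructible from sequences of ultrafilters \jour J. Symbolic Logic \vol 39 \yr 1974 \endref

\ref\key Sc06 \by R. Schindler \paper Iterates of the core model \jour J. Symbolic Logic \vol 71 \yr 2006 \endref

\ref\key Wi93 \by J. Witzany \paper Any behaviour of the Mitchell ordering of normal measures is possible \paperinfo arXiv:math/9312203, the version referred to here; published in Proc. Amer. Math. Soc. 124 (1996), 291--297 \endref

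\ref\key Ze02 \by M. Zeman \book Inner Models and Large Cardinals \publ de Gruyter \yr 2002 \endref
\endRefs

\enddocument
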